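\documentclass[12pt,leqno]{article}
\usepackage{amsmath,amsthm,amssymb,mathrsfs}
\usepackage[margin=1in]{geometry}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb R}
\newcommand{\E}{\mathbb E}
\newcommand{\W}{\mathbb W}
\newcommand{\PP}{\mathscr P}
\newcommand{\LL}{\mathscr L}
\newcommand{\Ent}{\mathrm{Ent}}
\newcommand{\dd}{\mathrm d}
\newcommand{\e}{\mathrm e}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}

\title{\bf A Short Proof of Log-Sobolev Inequalities and Exponential Ergodicity for Partially Dissipative McKean-Vlasov SDEs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\allowdisplaybreaks
\maketitle

\begin{abstract}
Huang, Kopfer and Ren proved that a partially dissipative McKean-Vlasov SDE with weak interaction has an invariant probability measure satisfying a log-Sobolev inequality, and that it is exponentially ergodic in $L^2$-Wasserstein distance and relative entropy. We give a short proof. The main step is a telescoping argument: if a Markov kernel satisfies Wang's Harnack inequality with a square integrable constant, then an explicit power of it is hypercontractive. This gives the tight log-Sobolev inequality and the decay of entropy together, with no Poincar\'e inequality, density estimate or hypocoercivity. The proof covers both non-degenerate and kinetic equations, and its constants are uniform over all frozen distributions.
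\end{abstract}

\noindent AMS subject Classification: 60H10, 60E15, 60J60.\\
\noindent Keywords: McKean-Vlasov SDEs, log-Sobolev inequality, Wang's Harnack inequality, hypercontractivity, exponential ergodicity.

\tableofcontents

\section{Introduction}
\subsection{Background on McKean-Vlasov SDEs}

Let $\PP_2=\PP_2(\R^d)$ be the space of probability measures with finite second moment. It is complete for the $L^2$-Wasserstein distance $\W_2$. We study
\begin{equation}\label{MV}
\dd X_t=b(X_t,\LL_{X_t})\dd t+\sigma(\LL_{X_t})\dd W_t,
\end{equation}
where $W$ is an $n$-dimensional Brownian motion, $\LL_{X_t}$ is the law of $X_t$, and the coefficients $b:\R^d\times\PP_2\to\R^d$ and $\sigma:\PP_2\to\R^d\otimes\R^n$ are measurable. We write $P_t^*\nu=\LL_{X_t}$ when $\LL_{X_0}=\nu$. For a Markov kernel $P$ we also write $P^*\nu=\int P(x,\cdot)\nu(\dd x)$. ``Invariant probability measure'' is abbreviated to IPM.

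For bounded $f\ge0$ put $\Ent_\pi(f)=\pi(f\log f)-\pi(f)\log\pi(f)$. The relative entropy $\Ent(\nu|\pi)$ is $\nu(\log\frac{\dd\nu}{\dd\pi})$ if $\nu\ll\pi$, and $\infty$ otherwise. It satisfies the variational formula
\begin{equation}\label{DV}
\Ent(\nu|\pi)=\sup\{\nu(\varphi)-\log\pi(\e^\varphi):\ \varphi\text{ bounded and measurable}\}.
\end{equation}
In particular it is jointly convex, and it does not increase when both measures are pushed forward by the same map. We say that $\pi$ satisfies the log-Sobolev inequality LSI$(C)$ if
$$\Ent_\pi(g^2)\le C\pi(|\nabla g|^2),\qquad g\in C_b^1,$$
where $C^1_b$ consists of the bounded $C^1$ functions with bounded gradient. Taking $g=(f+\eta)^{1/2}$ and $\eta\downarrow0$ gives the form $\Ent_\pi(f)\le C\pi(|\nabla f^{1/2}|^2)$ used in \cite{HKR}.

Besides textbook stochastic analysis, we use two classical results.
\begin{itemize}
\item Gross \cite{Gross}: the standard Gaussian measure $\gamma$ on $\R^k$ satisfies $\Ent_\gamma(g^2)\le2\gamma(|\nabla g|^2)$ for bounded Lipschitz $g$. Hence its image under an $L$-Lipschitz map satisfies LSI$(2L^2)$.
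\item Otto and Villani \cite{OV}, see also \cite{BGL}: if $\pi\in\PP_2$ satisfies LSI$(C)$, then
\begin{equation}\label{T2}
\W_2(\nu,\pi)^2\le C\,\Ent(\nu|\pi),\qquad\nu\in\PP_2.
\end{equation}
No regularity of $\pi$ is needed, since one may convolve both measures with a small Gaussian.
\end{itemize}

Our aim is a simpler proof of the main result of Huang, Kopfer and Ren \cite[Theorems 2.11 and 2.13]{HKR} and of its kinetic versions \cite[Theorems 3.5, 3.7 and 3.9]{HKR}. They are contained in Theorems \ref{frozen}, \ref{main} and \ref{kinetic} below.

\subsection{Related works}
\subsubsection{Log-Sobolev inequalities}

For a non-gradient drift the IPM is in general not explicit. Monmarch\'e and Wang \cite{MW} obtained log-Sobolev inequalities for such measures by perturbation or at high diffusivity. Under partial dissipativity alone, \cite{HKR} first deduces hyperboundedness from Wang's Harnack inequality \cite{W97}, and from it a defective log-Sobolev inequality. Removing the defect takes an elliptic Harnack inequality for the stationary density, a weak Poincar\'e inequality and a tightening argument.

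A different approach regards a measure as a mixture. Building on \cite{BGMZ}, Chen, Chewi and Niles-Weed \cite{CCN} showed that a mixture inherits the log-Sobolev inequality from its components under a moment condition on their pairwise $\chi^2$-divergences. They prove a Poincar\'e inequality and a defective inequality, and then tighten. Lu \cite{Lu} recently developed this approach for partially dissipative gradient drifts and obtained dimension-free constants. Our constants depend on the dimension, as do those of \cite{HKR}.

\subsubsection{Exponential ergodicity}

Reflection couplings give convergence in $\W_1$, see \cite{EGZ}. For uniformly dissipative drifts, convergence in $\W_2$ and in entropy is proved in \cite{RW,HW}. In that regime Wang \cite{W17} derives hypercontractivity from a Harnack inequality, concentration and a contractive coupling. In the partially dissipative regime, \cite{HKR} passes from the log-Sobolev inequality to convergence through \cite{W20}, and through \cite{Vil} for kinetic equations of gradient type. General kinetic drifts are treated by Huang, Kopfer, Monmarch\'e and Ren \cite{HKMR}. They start from the log-Sobolev inequality of \cite{HKR}, deduce $L^2$-decay by the hypocoercive estimate of \cite{M}, and combine it with hyperboundedness, following Glimm \cite{Glimm}, to reach hypercontractivity.

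We reach hypercontractivity first, directly from the Harnack inequality (Lemma \ref{key}). The hypothesis of that lemma is the moment condition of \cite{CCN} with exponent two. The comparison of means with conditional variances also comes from \cite{BGMZ,CCN}. Our contribution is to make this comparison in $L^4$ and to sum it along the orbit of the kernel, where it telescopes. No defective inequality arises, and no separate proof of a spectral gap is needed. The other ingredients are known. We prove them in the form needed and credit them where they occur.

\paragraph{Outline}
Section 2 proves the theorem for non-degenerate noise. Section 3 treats kinetic equations, where only one coupling has to be changed. The appendix records the standard well-posedness argument.

\section{Non-degenerate case}

The following is the assumption of \cite[Theorem 2.13]{HKR}.
\begin{enumerate}
\item[\bf(H)] The drift $b$ is bounded on bounded sets and continuous in $x$. There are $K_1,K_2,K_I,r_0>0$ and $\delta_1\ge\delta_2>0$ such that $\delta_2I\le\sigma\sigma^*\le\delta_1I$ and, for all $x,y\in\R^d$ and $\gamma,\tilde\gamma\in\PP_2$,
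\begin{align*}
&2\la b(x,\gamma)-b(y,\tilde\gamma),x-y\ra+\|\sigma(\gamma)-\sigma(\tilde\gamma)\|_{HS}^2\\
&\quad\le\big(K_11_{\{|x-y|\le r_0\}}-K_21_{\{|x-y|>r_0\}}\big)|x-y|^2+K_I\W_2(\gamma,\tilde\gamma)^2.
\end{align*}
\end{enumerate}
We use the last inequality only through two consequences, in which $K_0=(K_1+K_2)r_0^2$:
\begin{gather}
2\la b(x,\gamma)-b(y,\tilde\gamma),x-y\ra+\|\sigma(\gamma)-\sigma(\tilde\gamma)\|_{HS}^2\le K_1|x-y|^2+K_I\W_2(\gamma,\tilde\gamma)^2,\label{mon}\\
2\la b(x,\gamma)-b(y,\gamma),x-y\ra\le K_0-K_2|x-y|^2.\label{dis}
\end{gather}
Assume {\bf(H)} throughout this section. A constant is called \emph{structural} if it depends only on $d,K_0,K_1,K_2,\delta_1,\delta_2$.

For a continuous curve $(\mu_t)$ in $\PP_2$, the \emph{decoupled SDE} is
\begin{equation}\label{dec}
\dd X_t=b(X_t,\mu_t)\dd t+\sigma(\mu_t)\dd W_t.
\end{equation}
Equations \eqref{MV} and \eqref{dec} are well-posed. If $X,\tilde X$ solve \eqref{dec} along $(\mu_t),(\tilde\mu_t)$ with initial laws $\nu,\tilde\nu\in\PP_2$, then
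\begin{equation}\label{stab}
\e^{-K_1t}\W_2(\LL_{X_t},\LL_{\tilde X_t})^2\le\W_2(\nu,\tilde\nu)^2+K_I\int_0^t\e^{-K_1s}\W_2(\mu_s,\tilde\mu_s)^2\dd s.
\end{equation}
These facts are proved in the appendix.

When $\mu_t\equiv\mu$ we call \eqref{dec} the \emph{frozen equation}. Its solution from $x$ is denoted by $X^x_t$ and its semigroup by $P^\mu_t$, and we abbreviate $b(\cdot,\mu),\sigma(\mu)$ to $b,\sigma$. The noise cancels in $X^x_t-X^y_t$, so \eqref{mon} and \eqref{dis} give the pathwise bounds
\begin{equation}\label{syn}
|X_t^x-X_t^y|^2\le\e^{K_1t}|x-y|^2,\qquad |X_t^x-X_t^y|^2\le\frac{K_0}{K_2}+\e^{-K_2t}|x-y|^2.
\end{equation}

\subsection{Log-Sobolev inequality for $P_t^\mu$}

The next estimate is known, see \cite[Theorem 2.1]{HKR} and the references there. We deduce it from the Gaussian inequality, a classical route (compare \cite{CHL}) which requires no smoothing of the drift.

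\begin{lem}\label{local}
For all $\mu\in\PP_2$, $x\in\R^d$ and $t>0$, the measure $P_t^\mu(x,\cdot)$ satisfies {\rm LSI}$(2\ell_t)$, where $\ell_t=\delta_1(\e^{K_1t}-1)/K_1$.
\end{lem}

\begin{proof}
Let $W^m$ be the piecewise linear interpolation of $W$ on $[0,t]$ with mesh $t/m$. It is a linear function of the normalized increments $\xi$ of $W$. These form a standard Gaussian vector, and $\int_0^t|\dot W_s^m|^2\dd s=|\xi|^2$. Let $X^m$ solve the ODE
$$\dot X^m_s=b(X^m_s)+\sigma\dot W^m_s,\qquad X^m_0=x.$$
By Peano's theorem and \eqref{mon} there is a unique global solution. The difference $D$ of the solutions corresponding to $\xi$ and $\tilde\xi$ satisfies, almost everywhere,
$$\frac{\dd}{\dd s}|D_s|\le\frac{K_1}2|D_s|+\sqrt{\delta_1}\,\big|\dot W_s^m(\xi-\tilde\xi)\big|.$$
Gronwall's lemma and the Cauchy-Schwarz inequality give $|D_t|^2\le\ell_t|\xi-\tilde\xi|^2$. By Gross's inequality, the law of $X_t^m$ satisfies LSI$(2\ell_t)$.

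Put $e=\sigma(W-W^m)$ and $z=X^x-e-X^m$. Then $z_0=0$ and
$$\dot z=[b(X^x)-b(X^x-e)]+[b(X^m+z)-b(X^m)].$$
Hence $\frac{\dd}{\dd s}|z|^2\le(K_1+1)|z|^2+|b(X^x)-b(X^x-e)|^2$. Almost surely $e\to0$ uniformly on $[0,t]$, and $b$ is uniformly continuous on compact sets. So $X_t^m\to X_t^x$, and the inequality passes to the limit by bounded convergence.
\end{proof}

\subsection{Time-homogeneous decoupled SDEs}
\subsubsection{Invariant probability measure}

\begin{lem}\label{ipm}
There are structural constants $\varepsilon,M>0$ such that, for each $\mu\in\PP_2$, the frozen equation has an IPM $\pi\in\PP_2$ with
\begin{equation}\label{gauss}
\iint\e^{\varepsilon|x-y|^2/2}\pi(\dd x)\pi(\dd y)\le M^2.
\end{equation}
\end{lem}

\begin{proof}
By \eqref{dis}, $\la b(x),x\ra<0$ on a large sphere. By Brouwer's theorem, $b$ therefore has a zero $x_\mu$. Let $\varepsilon=K_2/(4\delta_1)$ and $V(x)=\e^{\varepsilon|x-x_\mu|^2}$. By \eqref{dis} with $y=x_\mu$, the generator $L$ of the frozen equation satisfies
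$$LV(x)\le\varepsilon V(x)\Big(K_0+d\delta_1-\frac{K_2}2|x-x_\mu|^2\Big)\le M-V(x)$$
for a structural $M$. It\^o's formula, with localization, gives $P_t^\mu V\le M+\e^{-t}V$. The semigroup is Feller by \eqref{syn}, so the Krylov-Bogoliubov argument gives an IPM $\pi$ with $\pi(V)\le M$. Finally, $\e^{\varepsilon|x-y|^2/2}\le V(x)V(y)$.
\end{proof}

\subsubsection{Wang's Harnack inequality and hypercontractivity}

The next lemma uses the coupling by change of measure of \cite{ATW}. It is the only place where the lower bound on $\sigma\sigma^*$ enters.

\begin{lem}\label{coupling}
There is a structural $\kappa$ such that the following hold for all $\mu,\nu,\tilde\nu\in\PP_2$.
\begin{enumerate}
\item[$(1)$] For all $x,y\in\R^d$ and bounded measurable $f$,
\begin{gather}
(P_1^\mu f(x))^2\le\e^{\kappa|x-y|^2}P_1^\mu f^2(y),\label{har}\\
\Ent\big((P_1^\mu)^*\nu\,|\,(P_1^\mu)^*\tilde\nu\big)\le\kappa\W_2(\nu,\tilde\nu)^2.\label{reg}
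\end{gather}
\item[$(2)$] If $\sigma$ is constant and $|b(x,\gamma)-b(x,\tilde\gamma)|\le K\W_2(\gamma,\tilde\gamma)$ for all $x,\gamma,\tilde\gamma$, then
\begin{equation}\label{regMV}
\Ent\big(P_1^*\nu\,|\,(P_1^\mu)^*\tilde\nu\big)\le\kappa\Big(\W_2(\nu,\tilde\nu)^2+K^2\sup_{t\le1}\W_2(P_t^*\nu,\mu)^2\Big).
\end{equation}
\end{enumerate}
\end{lem}

\begin{proof}
For (1) take $\mu_t=\mu$ and $\beta=0$. For (2) take $\mu_t=P_t^*\nu$ and $\beta=K\sup_{t\le1}\W_2(\mu_t,\mu)$. Let $p_x$ be the law at time $1$ of \eqref{dec} started from $x$.

Let $Y=X^y$ be the frozen solution. On $[0,1)$ solve, path by path,
$$\dot D_t=b(Y_t+D_t,\mu)-b(Y_t,\mu)-\Big(\frac{K_1}2+\frac1{1-t}\Big)D_t,\qquad D_0=x-y.$$
By \eqref{mon} the solution is unique and adapted, and $\frac{\dd}{\dd t}|D_t|^2\le-\frac2{1-t}|D_t|^2$. Thus $|D_t|\le(1-t)|x-y|$. The process $X=Y+D$ therefore satisfies $X_0=x$, $X_1=Y_1$ and
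$$\dd X_t=b(X_t,\mu_t)\dd t+\sigma\dd W_t+u_t\dd t,\qquad|u_t|\le\beta+\Big(1+\frac{K_1}2\Big)|x-y|.$$
With $\kappa=2(1+K_1/2)^2/\delta_2$, the process $h=\sigma^*(\sigma\sigma^*)^{-1}u$ satisfies $|h_t|^2\le\alpha:=\kappa(|x-y|^2+\beta^2)$. So the density
$$G=\exp\Big(-\int_0^1\la h_t,\dd W_t\ra-\frac12\int_0^1|h_t|^2\dd t\Big)$$
has $\E G=1$ and $\E G^2\le\e^\alpha$. By Girsanov's theorem, $Y_1=X_1$ has law $p_x$ under $G\,\dd\mathbb P$. Consequently
$$p_x(f)^2=(\E[Gf(Y_1)])^2\le\e^\alpha P_1^\mu f^2(y)$$
and
$$\Ent(p_x|P_1^\mu(y,\cdot))\le\E[G\log G]\le\log\E G^2\le\alpha.$$
The first bound gives \eqref{har}. Integrating the second against an optimal coupling of $\nu$ and $\tilde\nu$ gives \eqref{reg} and \eqref{regMV}, by joint convexity.
\end{proof}

We come to the main step, which concerns an arbitrary Markov kernel. We write $\|\cdot\|_p$ for the norm of $L^p(\pi)$.

\begin{lem}\label{key}
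Let $P$ be a Markov kernel with IPM $\pi$. Suppose that
$$(Pf(x))^2\le H(x,y)\,Pf^2(y)$$
for all $x,y$ and all bounded measurable $f$, where $\|H\|_{L^2(\pi\otimes\pi)}\le A$. Let $Q=P^N$ for an integer $N\ge4A$. Then the following hold.
\begin{enumerate}
\item[$(1)$] $\|Qf\|_4\le\|f\|_2$ for all bounded measurable $f$.
\item[$(2)$] For all probability measures $\nu$ and bounded measurable $f\ge0$,
$$\Ent(Q^*\nu|\pi)\le\frac12\Ent(\nu|\pi),\qquad\Ent_\pi(f)\le3\int\Ent_{Q(x,\cdot)}(f)\,\pi(\dd x).$$
\end{enumerate}
\end{lem}

\begin{rem}
Part {\rm(2)} follows from {\rm(1)} by the known duality between hypercontractivity and entropy inequalities \cite{AG,CC}. See also \cite{W17,Salez}.
\end{rem}

\begin{proof}
(1) Let $m=\pi(f)$ and $v=Pf^2-(Pf)^2$. For fixed $y$, apply the hypothesis to $f-Pf(y)$:
$$(Pf(x)-Pf(y))^2\le H(x,y)v(y).$$
Taking the $L^2(\pi)$-norm in $x$ gives $\|Pf-Pf(y)\|_4^2\le\|H(\cdot,y)\|_2\,v(y)$. Since $m=\int Pf(y)\pi(\dd y)$, the Minkowski and Cauchy-Schwarz inequalities yield
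\begin{equation}\label{tele}
\|Pf-m\|_4^2\le\Big(\int\sqrt{\|H(\cdot,y)\|_2\,v(y)}\,\pi(\dd y)\Big)^2\le A\,\pi(v)=A\big(\|f\|_2^2-\|Pf\|_2^2\big).
\end{equation}
Apply \eqref{tele} to $f,Pf,\dots,P^{N-1}f$ and add. The right-hand sides telescope. Each left-hand side is at least $a^2$, where $a=\|Qf-m\|_4$, because $P$ contracts $L^4(\pi)$. Hence
$$Na^2\le A\big(\|f\|_2^2-\|Qf\|_2^2\big)\le A\big(\|f\|_2^2-m^2\big),$$
and so $m^2+4a^2\le\|f\|_2^2$. Now expand the fourth power of $m+(Qf-m)$. The linear term has mean zero, so
$$\|Qf\|_4^4\le m^4+6m^2a^2+4|m|a^3+a^4\le(m^2+4a^2)^2\le\|f\|_2^4.$$

(2) Let $\Lambda(\dd x,\dd y)=\pi(\dd x)Q(x,\dd y)$. For bounded $\varphi,\psi$, H\"older's inequality and (1) give
$$\int\e^{\frac34\varphi(x)+\frac12\psi(y)}\Lambda(\dd x,\dd y)\le\pi(\e^\varphi)^{3/4}\|Q\e^{\psi/2}\|_4\le\pi(\e^\varphi)^{3/4}\pi(\e^\psi)^{1/2}.$$
Insert this in \eqref{DV} and take the supremum over $\varphi,\psi$. For every probability measure $\Gamma$ with marginals $\Gamma_1,\Gamma_2$ we get
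$$\frac34\Ent(\Gamma_1|\pi)+\frac12\Ent(\Gamma_2|\pi)\le\Ent(\Gamma|\Lambda).$$
For the first claim we may assume $\Ent(\nu|\pi)<\infty$. Take $\Gamma=\nu(\dd x)Q(x,\dd y)$. Its marginals are $\nu$ and $Q^*\nu$, and $\Ent(\Gamma|\Lambda)=\Ent(\nu|\pi)$. The claim follows.

For the second claim we may assume $\pi(f)=1$. Take $\Gamma=f(y)\Lambda(\dd x,\dd y)$. Its marginals are $(Qf)\pi$ and $f\pi$, and $\Ent(\Gamma|\Lambda)=\Ent_\pi(f)$. Thus $\Ent_\pi(Qf)\le\frac23\Ent_\pi(f)$, and
$$\int\Ent_{Q(x,\cdot)}(f)\,\pi(\dd x)=\Ent_\pi(f)-\Ent_\pi(Qf)\ge\frac13\Ent_\pi(f).\qedhere$$
\end{proof}

\subsubsection{Log-Sobolev inequality}

\begin{thm}\label{frozen}
Assume {\bf(H)}. There are structural constants $C_L>0$ and $T\ge1$ with the following property. For every $\mu\in\PP_2$ the frozen equation has a unique IPM $\Phi(\mu)$. This measure belongs to $\PP_2$, satisfies {\rm LSI}$(C_L)$, and
\begin{equation}\label{half}
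\W_2\big((P_T^\mu)^*\nu,\Phi(\mu)\big)\le\frac12\W_2(\nu,\Phi(\mu)),\qquad\nu\in\PP_2.
\end{equation}
\end{thm}

\begin{rem}
In \cite[Theorem 2.11]{HKR} the constant is uniform over measures $\mu$ with bounded second moment. Here it is uniform over all of $\PP_2$, because \eqref{gauss} is invariant under translations. This spares us the construction of a bounded set preserved by $\Phi$.
\end{rem}

\begin{proof}
Let $\pi$ be given by Lemma \ref{ipm}. Choose a structural $t_0\ge0$ with $2\kappa\e^{-K_2t_0}\le\varepsilon/2$, and put $P=P^\mu_{t_0+1}$. By Jensen's inequality, \eqref{har} and \eqref{syn},
$$(Pf(x))^2\le\E\big[(P_1^\mu f(X_{t_0}^x))^2\big]\le H(x,y)\,\E\big[P_1^\mu f^2(X_{t_0}^y)\big]=H(x,y)Pf^2(y),$$
where $H(x,y)=\exp(\kappa K_0/K_2+\kappa\e^{-K_2t_0}|x-y|^2)$. By \eqref{gauss}, Lemma \ref{key} applies with $A=M\e^{\kappa K_0/K_2}$. So its conclusions hold for $Q=P_\tau^\mu$, where $\tau=\lceil4A\rceil(t_0+1)$.

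Lemma \ref{key}(2) and Lemma \ref{local} give, for $g\in C_b^1$,
$$\Ent_\pi(g^2)\le3\int\Ent_{Q(x,\cdot)}(g^2)\,\pi(\dd x)\le6\ell_\tau\,\pi(Q|\nabla g|^2)=6\ell_\tau\,\pi(|\nabla g|^2).$$
This is LSI$(C_L)$ with $C_L=6\ell_\tau$. Next, by \eqref{T2}, Lemma \ref{key}(2) and \eqref{reg}, for every integer $k\ge0$,
$$\W_2\big((P^\mu_{1+k\tau})^*\nu,\pi\big)^2\le C_L2^{-k}\Ent\big((P_1^\mu)^*\nu|\pi\big)\le C_L\kappa2^{-k}\W_2(\nu,\pi)^2.$$
Take $T=1+k\tau$ with $C_L\kappa2^{-k}\le1/4$ to obtain \eqref{half} for $\pi$. In particular $P^\mu_{jT}(x,\cdot)\to\pi$ weakly as $j\to\infty$, for every $x$. So $\pi$ is the only IPM.
\end{proof}

\subsection{Exponential ergodicity of McKean-Vlasov SDEs}

\begin{thm}\label{main}
Assume {\bf(H)}. There are structural constants $K_*,c,\lambda>0$ such that the following hold whenever $K_I\le K_*$.
\begin{enumerate}
\item[$(1)$] Equation \eqref{MV} has a unique IPM $\mu_\infty$ in $\PP_2$, and $\mu_\infty$ satisfies {\rm LSI}$(C_L)$.
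\item[$(2)$] For all $\mu_0\in\PP_2$ and $t\ge0$,
$$\W_2(P_t^*\mu_0,\mu_\infty)\le c\,\e^{-\lambda t}\W_2(\mu_0,\mu_\infty).$$
\item[$(3)$] Suppose also that $\sigma$ is constant and that, for some $K\ge0$ and all $x,y,\gamma,\tilde\gamma$,
\begin{equation}\label{strong}
\la b(x,\gamma)-b(y,\tilde\gamma),x-y\ra\le K|x-y|^2+K|x-y|\W_2(\gamma,\tilde\gamma).
\end{equation}
Then there is $\bar c>0$ such that, for all $\mu_0\in\PP_2$ and $t\ge1$,
$$\Ent(P_t^*\mu_0|\mu_\infty)\le\bar c\,\e^{-2\lambda t}\Ent(\mu_0|\mu_\infty).$$
\end{enumerate}
\end{thm}

\begin{rem}
The passage from the frozen equation to \eqref{MV} is the perturbation argument of \cite{HKR}, whose fixed point step is credited there to S.-Q. Zhang. The deduction of {\rm(3)} from {\rm(2)} follows \cite{RW}.
\end{rem}

\begin{proof}
Let $K_*=\e^{-(K_1+1)T}/(16T)$, so that $K_*\le1$. Suppose that $X$ solves \eqref{dec} with initial law $\nu\in\PP_2$, along a curve satisfying $\W_2(\mu_t,\mu)\le\e^{(K_1+1)t/2}w$ on $[0,T]$ for some $\mu\in\PP_2$ and $w\ge0$. By \eqref{stab},
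$$\W_2(\LL_{X_T},(P_T^\mu)^*\nu)^2\le K_IT\e^{(K_1+1)T}w^2\le w^2/16.$$
Together with \eqref{half}, this gives
\begin{equation}\label{pert}
\W_2(\LL_{X_T},\Phi(\mu))\le\frac12\W_2(\nu,\Phi(\mu))+\frac w4.
\end{equation}

(1) Apply \eqref{pert} with $\mu_t\equiv\tilde\mu$, $\nu=\Phi(\tilde\mu)$ and $w=\W_2(\tilde\mu,\mu)$. Since $\LL_{X_T}=\Phi(\tilde\mu)$, we get $\W_2(\Phi(\tilde\mu),\Phi(\mu))\le\frac12\W_2(\tilde\mu,\mu)$. Thus $\Phi$ has a unique fixed point $\mu_\infty$ in $\PP_2$. The fixed points of $\Phi$ are exactly the IPMs of \eqref{MV} in $\PP_2$, and Theorem \ref{frozen} gives the log-Sobolev inequality.

(2) Let $\mu_t=P_t^*\mu_0$ and $w=\W_2(\mu_0,\mu_\infty)$. By \eqref{stab} and Gronwall's lemma, $\W_2(\mu_t,\mu_\infty)\le\e^{(K_1+1)t/2}w$. So \eqref{pert}, with $\mu=\mu_\infty$ and $\nu=\mu_0$, gives $\W_2(\mu_T,\mu_\infty)\le\frac34w$. Iterating proves (2) with $\lambda=T^{-1}\log\frac43$ and $c=\frac43\e^{(K_1+1)T/2}$.

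(3) In \eqref{strong} put $x=y+se$ with $|e|=1$, divide by $s$ and let $s\downarrow0$. This shows that $|b(y,\gamma)-b(y,\tilde\gamma)|\le K\W_2(\gamma,\tilde\gamma)$. We may therefore use \eqref{regMV} with $\nu=\mu_{t-1}$ and $\tilde\nu=\mu=\mu_\infty$. Combining it with (2) and \eqref{T2}, we find
\begin{align*}
\Ent(\mu_t|\mu_\infty)&\le\kappa(1+K^2c^2)\W_2(\mu_{t-1},\mu_\infty)^2\\
&\le\kappa(1+K^2c^2)c^2C_L\,\e^{-2\lambda(t-1)}\Ent(\mu_0|\mu_\infty).\qedhere
\end{align*}
\end{proof}

\section{Degenerate case}

We turn to the kinetic equation for $Z_t=(X_t,Y_t)\in\R^{2d}$:
\begin{equation}\label{kin}
\dd X_t=Y_t\dd t,\qquad\dd Y_t=b(Z_t,\LL_{Z_t})\dd t+\sigma(\LL_{Z_t})\dd W_t.
\end{equation}
Now $\PP_2=\PP_2(\R^{2d})$. The decoupled and frozen equations, and the notation $P_t^*$ and $P_t^\mu$, refer to \eqref{kin}.
\begin{enumerate}
\item[\bf(C)] There are $K_M,K_I>0$ and $\delta_1\ge\delta_2>0$ such that $\delta_2I\le\sigma\sigma^*\le\delta_1I$ and
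$$|b(z,\gamma)-b(\bar z,\tilde\gamma)|+\|\sigma(\gamma)-\sigma(\tilde\gamma)\|_{HS}\le K_M|z-\bar z|+K_I\W_2(\gamma,\tilde\gamma).$$
There are also $\theta,r>0$, $R\ge0$ and $\rho\in(-1,1)$ such that, whenever $z-\bar z=(p,q)$ has norm at least $R$,
\begin{equation}\label{kdis}
\la r^2p+r\rho q,q\ra+\la q+r\rho p,b(z,\gamma)-b(\bar z,\gamma)\ra\le-\theta|z-\bar z|^2,\qquad\gamma\in\PP_2.
\end{equation}
\end{enumerate}
In this section, structural constants depend only on $d$ and on the constants in {\bf(C)} other than $K_I$. The letter $C$ denotes such a constant.

\subsection{Wang's Harnack inequality}

The proof below combines the polynomial control of \cite{GW} with the noise decomposition of \cite{HW}.

\begin{lem}\label{kcoupling}
Under {\bf(C)}, the inequalities \eqref{har}, \eqref{reg} and \eqref{regMV} hold for \eqref{kin}, with a structural $\kappa$ and $K=K_I$. Here $\sigma$ need not be constant.
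\end{lem}

\begin{proof}
Let $\delta=\delta_2/2$ and $a(\gamma)=(\sigma\sigma^*(\gamma)-\delta I)^{1/2}$. The square root is Lipschitz on the symmetric matrices bounded below by $\delta I$. Hence $\|a(\gamma)-a(\tilde\gamma)\|_{HS}\le CK_I\W_2(\gamma,\tilde\gamma)$. Let $B,B'$ be independent $d$-dimensional Brownian motions. The laws of the decoupled equations do not change if $\sigma(\mu_t)\dd W_t$ is replaced by $\sqrt\delta\,\dd B_t+a(\mu_t)\dd B'_t$, and we make this replacement.

Take $\mu_t=\mu$ or $\mu_t=P_t^*\nu$ as in Lemma \ref{coupling}, and set
$$w=\sup_{t\le1}\W_2(\mu_t,\mu),\qquad\xi_t=\int_0^t(a(\mu_s)-a(\mu))\dd B_s'.$$
Let $\bar Z$ solve the frozen equation from $\bar z$. Put $\phi_t=\chi_t+\int_0^t\xi_s\dd s$, where $\chi$ is the $\R^d$-valued cubic polynomial for which $(\phi_0,\dot\phi_0)=z-\bar z$ and $(\phi_1,\dot\phi_1)=0$. Then $Z=(X,Y):=\bar Z+(\phi,\dot\phi)$ satisfies $Z_0=z$, $Z_1=\bar Z_1$ and
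$$\dd X_t=Y_t\dd t,\qquad\dd Y_t=b(Z_t,\mu_t)\dd t+\sqrt\delta\,\dd B_t+a(\mu_t)\dd B'_t+u_t\dd t,$$
where $u_t=b(\bar Z_t,\mu)-b(Z_t,\mu_t)+\ddot\chi_t$. By {\bf(C)},
$$|u_t|\le U:=C\Big(|z-\bar z|+K_Iw+\sup_{s\le1}|\xi_s|\Big).$$

Given the whole path of $B'$, the number $U$ is fixed and $u$ is adapted to $B$. Girsanov's theorem, applied conditionally, gives a density $G$ with $\E[G|B']=1$ and $\E[G^2|B']\le\e^{U^2/\delta}$. Under $G\,\dd\mathbb P$, the processes $B+\delta^{-1/2}\int_0^\cdot u_s\dd s$ and $B'$ are independent Brownian motions. So under this measure $\bar Z_1=Z_1$ has the law at time $1$ of the decoupled equation started from $z$.

If $\mu_t\equiv\mu$, then $w=0$ and $\xi=0$, and \eqref{har} follows from the Cauchy-Schwarz inequality. In both cases, the inequalities of Jensen and Doob give
$$\E[G\log G]\le\E\log\E[G^2|B']\le\E U^2/\delta\le C\big(|z-\bar z|^2+K_I^2w^2\big).$$
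This yields \eqref{reg} and \eqref{regMV} as in Lemma \ref{coupling}.
\end{proof}

\subsection{Log-Sobolev inequality and exponential ergodicity}

\begin{thm}\label{kinetic}
Assume {\bf(C)}. There are structural constants $C_L,K_*,c,\bar c,\lambda>0$ such that the following hold.
\begin{enumerate}
\item[$(1)$] For every $\mu\in\PP_2$, the frozen equation has a unique IPM. It satisfies {\rm LSI}$(C_L)$, with the full gradient on $\R^{2d}$, and hence \eqref{T2} with constant $C_L$.
\item[$(2)$] If $K_I\le K_*$, then \eqref{kin} has a unique IPM $\mu_\infty$ in $\PP_2$, and for every $\mu_0\in\PP_2$,
\begin{align*}
\W_2(P_t^*\mu_0,\mu_\infty)&\le c\,\e^{-\lambda t}\W_2(\mu_0,\mu_\infty),&&t\ge0,\\
\Ent(P_t^*\mu_0|\mu_\infty)&\le\bar c\,\e^{-2\lambda t}\Ent(\mu_0|\mu_\infty),&&t\ge1.
\end{align*}
\end{enumerate}
\end{thm}

\begin{rem}
Part {\rm(1)} contains \cite[Theorem 3.5]{HKR} and does not need the local density bounds assumed there for uniformity in $\mu$. Part {\rm(2)} contains \cite[Theorems 3.7 and 3.9]{HKR}, which concern $R=0$ and drifts of gradient type respectively. In the present generality, part {\rm(2)} is due to \cite{HKMR}.
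\end{rem}

\begin{proof}
Let $S$ be the positive definite square root of $\left(\begin{smallmatrix}r^2I&r\rho I\\ r\rho I&I\end{smallmatrix}\right)$. For $z=(x,y)$, let $F(z,\gamma)=(y,b(z,\gamma))$ be the drift of \eqref{kin}. The left-hand side of \eqref{kdis} equals
$$\big\la S(z-\bar z),\,S(F(z,\gamma)-F(\bar z,\gamma))\big\ra.$$
The process $SZ_t$ solves an equation of the form \eqref{MV} on $\R^{2d}$, with Lipschitz coefficients and with diffusion matrix at most $CI$. By the Lipschitz bound, these coefficients satisfy \eqref{mon} with a structural $K_1$ and with $CK_I^2$ in place of $K_I$. They also satisfy \eqref{dis} with structural $K_0,K_2$: use \eqref{kdis} when $|z-\bar z|\ge R$ and the Lipschitz bound otherwise.

The inequalities of Lemma \ref{kcoupling} hold for $SZ_t$ after a change of constants. Section 2 used ellipticity, the constancy of $\sigma$ and \eqref{strong} only to obtain these inequalities. Hence the proofs of Theorems \ref{frozen} and \ref{main} apply to $SZ_t$. Returning to $Z_t$ preserves relative entropy and changes $\W_2$ and the log-Sobolev constant by at most structural factors.
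\end{proof}

\section{Appendix: well-posedness}

Assume that $b$ is bounded on bounded sets and continuous in $x$, that $\sigma$ is bounded, and that \eqref{mon} holds. Let $(\mu_t)$ be a continuous curve in $\PP_2$. On bounded time intervals the coefficients of \eqref{dec} are locally bounded, continuous in $x$ and one-sided Lipschitz, and they satisfy
$$2\la b(x,\mu_t),x\ra+\|\sigma(\mu_t)\|_{HS}^2\le C(1+|x|^2).$$
Under these conditions an SDE has a unique global strong solution \cite[Theorem 3.1.1]{PR}, and hence uniqueness in law holds. If $\LL_{X_0}\in\PP_2$, then It\^o's formula, the Burkholder-Davis-Gundy inequality and Gronwall's lemma give $\E\sup_{s\le t}|X_s|^2<\infty$. Thus $t\mapsto\LL_{X_t}$ is continuous in $\PP_2$.

Drive two such equations by the same Brownian motion, and couple their initial values optimally. It\^o's formula for $\e^{-K_1t}|X_t-\tilde X_t|^2$, together with \eqref{mon}, gives \eqref{stab}. Now fix the initial law. By \eqref{stab}, the map $(\mu_s)\mapsto(\LL_{X_s})$ is a strict contraction of $C([0,t];\PP_2)$ for the complete metric
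$$\sup_{s\le t}\e^{-(K_1/2+K_I)s}\W_2(\mu_s,\tilde\mu_s).$$
Its fixed point gives the unique solution of \eqref{MV}, and uniqueness implies $P^*_{t+s}=P_t^*P_s^*$.

\end{document}
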